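\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LK}{\mathcal{K}}

\title{Almost Additivity of Analytic and Lipschitz Harmonic Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the families of planar continua over which analytic capacity is almost additive, and we determine the best constant up to an absolute factor. No separation or regularity is assumed. The same characterization holds for Lipschitz harmonic capacity over thick sets in every dimension. In particular, almost additivity can be tested on balls and subfamilies. We also show that this testing principle fails for general compact sets.
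\end{abstract}

\tableofcontents

\section{Introduction}

Analytic capacity was introduced by L.~Ahlfors in 1947 to study Painlev\'e's problem on removable singularities. For a compact set $E\subset\mathbb{C}$, it is the supremum $\gamma(E)$ of $|f'(\infty)|$ over functions $f$ analytic off $E$ with $|f|\le 1$ and $f(\infty)=0$. Its counterpart in $\R^{n+1}$ is the Lipschitz harmonic capacity $\kappa(E)$, the supremum of $|\langle\Delta f,1\rangle|$ over Lipschitz functions $f$ harmonic off $E$ with $|\nabla f|\le 1$ and $\nabla f(\infty)=0$. Neither comes from a positive kernel, and their behavior under unions was long a mystery. X.~Tolsa~\cite{Tol03} proved that $\gamma(\bigcup_j E_j)\le C\sum_j\gamma(E_j)$, and A.~Volberg~\cite{Vol03} proved the same for $\kappa$. Very recently, A.~D.~Sarkar~\cite{Sar26} showed that $C=1$ works for $\gamma$.

The reverse inequality, called \emph{almost additivity}, depends on where the sets lie. It holds for disjoint subsets of a line, where $\gamma$ is one quarter of the length~\cite{Pom60}. It fails for the $4^k$ squares in the $k$th generation $C_k$ of the four-corner Cantor set: their capacities add up to a constant, whereas $\gamma(C_k)\asymp k^{-1/2}$~\cite{MTV03}. This leads to the following problem.
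\begin{quote}
\emph{For which families of sets $K_j$ does $\sum_j\gamma(E_j)\le C\gamma(\bigcup_jE_j)$ hold for all compact $E_j\subset K_j$?}
\end{quote}
V.~Eiderman, A.~Reznikov, and A.~Volberg~\cite{RV12,ERV14} studied this problem when the $K_j$ are discs that remain disjoint after dilation by a fixed factor $\lambda>1$. They proved almost additivity for such discs along a chord-arc curve. They also related it to \emph{Cauchy independence}, the property that a sum of measures with bounded Cauchy operators again has a bounded Cauchy operator. They left open whether separation can be dropped, even for discs centered on a line~\cite[Section~7]{RV12}, \cite[Section~7]{ERV14}. In this article, we solve the problem for arbitrary continua, and for arbitrary thick sets in all dimensions.

\bigskip

We now state the results. Fix $n\ge1$, and let $\Ca$ denote $\gamma$ if $n=1$ and $\kappa$ if $n\ge2$. All balls $B(x,r)\subset\R^{n+1}$ are closed. Let $\LK=(K_j)_{j\in I}$ be a finite family of compact sets, possibly overlapping, with diameters $d_j>0$. No constant will depend on the size of $I$, so countable families are covered by exhaustion. We let $\Lambda,T,M$ be the least numbers in $[1,\infty)$ such that
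\begin{align*}
\sum_{j\in I}\Ca(E_j)&\le\Lambda\,\Ca\Big(\bigcup_{j\in I}E_j\Big)&&\text{for all compact }E_j\subset K_j,\\
\sum_{j\in J}\Ca(K_j\cap B)&\le T\,\Ca\Big(\bigcup_{j\in J}K_j\cap B\Big)&&\text{for all }J\subset I\text{ and all balls }B,\\
\sum_{j\in J}\Ca(K_j)&\le M\,\Ca\Big(\bigcup_{j\in J}K_j\Big)&&\text{for all }J\subset I.
\end{align*}
Clearly $M\le T\le\Lambda\le|I|$. We define the \emph{multiplicity} of $\LK$ as
\begin{align*}
A:=\sup_{x,r}\#\{j\in I\colon d_j\ge r,\ K_j\cap B(x,r)\ne\emptyset\}.
\end{align*}
By volume comparison, $A$ is bounded by a dimensional constant for balls or cubes with disjoint interiors.

A compact set $K$ is \emph{$\eta$-thick} if $\Ca(K\cap B(x,r))\ge\eta r^n$ for all $x\in K$ and $0<r\le\diam K$. Balls and cubes are thick. Every planar continuum is $\frac18$-thick, because $K\cap B(x,r)$ contains a continuum of diameter at least $r/2$, and the analytic capacity of a continuum is at least a quarter of its diameter.

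\begin{theorem}\label{thm::main}
For every finite family of compact sets in $\R^{n+1}$, we have $\Lambda\le C(A+M)$, where $C=C(n)$. If the sets are $\eta$-thick, then
\begin{align}\label{eq::main}
c\,(A+M)\le T\le\Lambda\le C\,(A+M),
\end{align}
where $c=c(n,\eta)>0$. In particular, \eqref{eq::main} holds with absolute constants for analytic capacity and any finite family of planar continua.
\end{theorem}

Neither term can be omitted. The squares of $C_k$ have bounded $A$ and $M\gtrsim k^{1/2}$. The disjoint segments $\{j4^{-m}\}\times[0,2^{-j}]$, for $1\le j\le m$, have $M\le2$ and $A=m$.

The proof starts from the known description of the Riesz transform of a measure by a sum of non-negative terms, each a flatness coefficient times a squared density. We keep the flatness coefficients of the unknown measure fixed and estimate only the densities. This gives an inequality of the form $N^2\lesssim (A+M)^2+N(A+M)$ for the unknown operator norm $N$. Densities add up under unions, so the shapes of the sets and the gaps between them never enter.

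Below, $\Sigma$ is a \emph{uniformly rectifiable} set: a closed $n$-Ahlfors regular set on which the Riesz transform is bounded in $L^2(\mathcal{H}^n|_\Sigma)$. Examples are hyperplanes, spheres, Lipschitz graphs, and Ahlfors regular planar curves~\cite{Dav91}.

\begin{corollary}\label{cor::main}
Every finite family $\LK$ has the following properties.
\begin{itemize}
\item {\bf Independence:} Suppose that measures $\mu_j$ on $K_j$ satisfy $\mu_j(B(x,r))\le r^n$ and have Riesz operators of norm at most one in $L^2(\mu_j)$. Then the growth constant and the Riesz operator norm of $\sum_j\mu_j$ are at most $C(A+M)$. For thick sets, this order is attained.

\item {\bf Comparison:} If $E_j,F_j\subset K_j$ are compact and $\Ca(F_j)\le\Ca(E_j)$ for all $j$, then
\[
\Ca\Big(\bigcup_jF_j\Big)\le CA\,\Ca\Big(\bigcup_jE_j\Big).
\]

\item {\bf Geometric criterion:} Suppose that $\dist(K_j,\Sigma)\le\rho d_j$ and $d_j\le\rho\diam\Sigma$ for all $j$, and set
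\[
P:=\sup_{x,r}\ r^{-n}\sum_{j\colon K_j\subset B(x,r)}d_j^n .
\]
Then $\Lambda\lesssim A+P$, and $\Lambda\asymp A+P$ for $\eta$-thick sets. The implicit constants depend only on $n,\rho,\eta$ and the regularity and Riesz constants of $\Sigma$.
\end{itemize}
\end{corollary}

For disjoint balls centered on $\Sigma$, both $A$ and $P$ are bounded, so the last item contains a positive answer to the question of Eiderman, Reznikov, and Volberg, in every dimension. Comparing a measure with a model measure is also their strategy. They use separation to control the resulting errors, whereas we use the absorption argument described above.

It is natural to ask whether $\Lambda\asymp T$ holds without thickness. It fails as badly as the trivial bound $\Lambda\le|I|$ permits.

\begin{theorem}\label{thm::counter}
There are absolute constants $c,C>0$ with the following property. For every $m\ge1$, there exist $m$ pairwise disjoint planar compact sets, each a finite union of segments, with $T\le C$ and $\Lambda\ge cm$.
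\end{theorem}

We do not determine optimal numerical constants, and for sets that are not thick we obtain only a sufficient condition.

\bigskip

\noindent\textbf{Outline.}
Section~\ref{sec::pre} states the known results that we use. Section~\ref{sec::energy} contains the two key estimates, Propositions~\ref{prop::mixed} and~\ref{prop::transfer}. We prove Theorem~\ref{thm::main} and Corollary~\ref{cor::main} in Section~\ref{sec::additivity}, and Theorem~\ref{thm::counter} in Section~\ref{sec::counter}.

\section{Capacities and Riesz Transforms}\label{sec::pre}

This section fixes a convenient norm on measures and recalls how it is related to capacity and to flatness. Measures are finite, positive, and compactly supported unless stated otherwise, and $\|\mu\|$ is the total mass. Implicit constants depend only on $n$ and on the indicated parameters.

\subsection{A Norm on Measures}

For a finite signed measure $\nu$, set
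\begin{align*}
R_\epsilon\nu(x):=\int_{|x-y|>\epsilon}\frac{x-y}{|x-y|^{n+1}}\,\ud\nu(y),\qquad R_*\nu:=\sup_{\epsilon>0}|R_\epsilon\nu|.
\end{align*}
For $n=1$, this is the Cauchy transform up to conjugation and sign. The \emph{Riesz operator norm} $\|R_\mu\|$ is the supremum over $\epsilon$ of the norms of $f\mapsto R_\epsilon(f\mu)$ on $L^2(\mu)$. The \emph{growth constant} is $G(\mu):=\sup_{x,r}r^{-n}\mu(B(x,r))$.

\begin{definition}
For a measure $\mu$ and a compact set $E$, let
\begin{align*}
[\mu]&:=\max\Big\{G(\mu),\ \sup_{\nu\ne0,\,\lambda>0}\frac{\lambda\,\mu(\{R_*\nu>\lambda\})}{\|\nu\|}\Big\},\\
\Gamma(E)&:=\sup\{\|\mu\|\colon\operatorname{supp}\mu\subset E,\ [\mu]\le1\},
\end{align*}
where $\nu$ runs over finite signed measures and $\|\nu\|$ is the total variation.
\end{definition}

Since $[\mu]$ is a supremum of non-negative linear functionals of $\mu$, we have
\begin{align}\label{eq::norm}
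[t\mu]=t[\mu],\qquad[\mu+\mu']\le[\mu]+[\mu'],\qquad \mu\le\mu'\ \Longrightarrow\ [\mu]\le[\mu'].
\end{align}

\begin{lemma}\label{lem::dual}
We have $\Gamma(B(x,r))\le r^n$. The number $[\mu]$ is the least $N$ such that $\mu(E)\le N\Gamma(E)$ for all compact $E$. Moreover, $\Gamma$ is monotone and finitely subadditive.
\end{lemma}
\begin{proof}
The first claim and monotonicity are immediate. If $0<[\mu]<\infty$, the measure $\mu|_E/[\mu]$ is admissible for $\Gamma(E)$, so $\mu(E)\le[\mu]\Gamma(E)$. This also gives subadditivity.

Conversely, suppose that $\mu\le N\Gamma$ on compact sets. Then $G(\mu)\le N$. Every compact $E\subset\{R_*\nu>\lambda\}$ has $\Gamma(E)\le\|\nu\|/\lambda$ by definition. Inner regularity of $\mu$ now gives $[\mu]\le N$.
\end{proof}

\begin{theorem}\label{thm::known1}
For all measures $\mu$ and compact sets $E$, we have
\begin{align}
[\mu]&\asymp G(\mu)+\|R_\mu\|,\label{eq::weak}\\
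\Ca(E)&\asymp\Gamma(E).\label{eq::cap}
\end{align}
\end{theorem}

The estimate~\eqref{eq::weak} is the equivalence of $L^2$ boundedness and the maximal weak type inequality for measures of polynomial growth; see~\cite{NTV98} and~\cite[Chapter~2]{Tol14}. The dependence is linear because both sides are homogeneous in $\mu$. Given~\eqref{eq::weak}, the estimate~\eqref{eq::cap} is the theorem of Tolsa~\cite{Tol03} for $n=1$ and of Volberg~\cite{Vol03} for $n\ge2$.

By~\eqref{eq::cap}, replacing $\Ca$ with $\Gamma$ changes $\Lambda,T,M,\eta$ by bounded factors only. We make this replacement from now on.

\subsection{The Jones--Wolff Energy}

By the standard one-third trick, there are finitely many dyadic lattices of half-open cubes such that every ball of radius $r$ lies in one of their cubes with side length $\lesssim r$. Let $\LD$ be the disjoint union of these lattices. For $Q\in\LD$ with side length $\ell(Q)$, set
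\begin{align*}
\theta_\mu(Q):=\frac{\mu(Q)}{\ell(Q)^n},\qquad
b_\mu(Q):=\inf_L\int_Q\Big(\frac{\dist(y,L)}{\ell(Q)}\Big)^2\ud\mu(y),\qquad
\LE(\mu):=\sum_{Q\in\LD}b_\mu(Q)\,\theta_\mu(Q)^2,
\end{align*}
where $L$ runs over affine hyperplanes. Both $\theta_\mu$ and $b_\mu$ are homogeneous of degree one and increasing in $\mu$.

The sum $\LE(\mu)$ is comparable to the usual Jones--Wolff energy
\begin{align}\label{eq::JW}
\iint_0^\infty\Big(\inf_L\frac1{r^{n+2}}\int_{B(x,r)}\dist(y,L)^2\,\ud\mu(y)\Big)\frac{\mu(B(x,r))}{r^n}\,\frac{\ud r}{r}\,\ud\mu(x).
\end{align}
Indeed, assign to each $(x,r)$ a cube $Q\supset B(x,r)$ with $\ell(Q)\asymp r$. The pairs assigned to $Q$ contribute $\lesssim b_\mu(Q)\theta_\mu(Q)^2$ to~\eqref{eq::JW}. Conversely, the pairs with $x\in Q$ and $\diam Q\le r\le2\diam Q$ contribute $\gtrsim b_\mu(Q)\theta_\mu(Q)^2$, and each pair is used by boundedly many cubes.

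\begin{theorem}\label{thm::known2}
For every non-zero measure $\mu$, we have
\begin{align}
\LE(\mu)&\lesssim[\mu]^2\,\|\mu\|,\label{eq::upper}\\
[\mu]^2&\lesssim G(\mu)^2+\sup_F\frac{\LE(\mu|_F)}{\mu(F)},\label{eq::lower}
\end{align}
where $F$ runs over Borel sets with $\mu(F)>0$.
\end{theorem}

The bound~\eqref{eq::upper} is due to J.~Azzam and Tolsa~\cite{AT15} for $n=1$, via the identity of Melnikov and Verdera~\cite{MV95}, and to D.~D\k{a}browski and Tolsa~\cite{DT24} in general. For~\eqref{eq::lower}, D.~Girela-Sarri\'on~\cite{GS19} proved that
\[
\sup_\epsilon\|R_\epsilon\mu\|_{L^2(\mu)}^2\lesssim\LE(\mu)+G(\mu)^2\|\mu\|.
\]
Applied to the restrictions of $\mu$ to cubes, this verifies the hypotheses of the non-homogeneous $T1$ theorem~\cite{NTV03}, \cite[Chapter~9]{Tol14}, and~\eqref{eq::weak} then gives~\eqref{eq::lower}.

Lastly, we recall the dyadic Carleson embedding theorem. Let $Q$ and $Q_0$ run over one dyadic lattice, and let $\omega$ be a measure. If $a_Q\ge0$ and $\sum_{Q\subset Q_0}a_Q\le C_0\,\omega(Q_0)$ for all $Q_0$, then
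\begin{align}\label{eq::carleson}
\sum_{Q\colon\omega(Q)>0} a_Q\Big(\frac1{\omega(Q)}\int_Qf\,\ud\omega\Big)^2\le4C_0\int f^2\,\ud\omega\qquad\text{for all }f\ge0.
\end{align}

\section{Analyzing the Energy of a Sum}\label{sec::energy}

We prove two estimates in this section. The first pairs the flatness of one measure with the density of another. Its right-hand side is linear in $[\mu]$ and does not involve the mass of $\mu$.

\begin{proposition}\label{prop::mixed}
For all measures $\mu,\alpha$ with $[\mu],[\alpha]<\infty$, we have
\begin{align}\label{eq::mixed}
\sum_{Q\in\LD}b_\mu(Q)\,\theta_\alpha(Q)^2\lesssim[\mu]\,[\alpha]\,\|\alpha\|.
\end{align}
\end{proposition}

The second says that the mass carried by each $K_j$ may be rearranged at a cost proportional to the multiplicity.

\begin{proposition}\label{prop::transfer}
Let $\LK$ have multiplicity $A$, and fix $\rho\ge0$. For each $j\in I$, let $\mu_j$ be supported in $K_j$ with $[\mu_j]\le1$. Let $\sigma_j$ be supported within distance $\rho d_j$ of $K_j$, with $\|\sigma_j\|\ge\|\mu_j\|$. Then
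\begin{align}\label{eq::transfer}
\Big[\sum_j\mu_j\Big]\le C(n,\rho)\Big(A+\Big[\sum_j\sigma_j\Big]\Big).
\end{align}
\end{proposition}

\subsection{Mixed Energy --- Proof of Proposition~\ref{prop::mixed}}

Both sides of~\eqref{eq::mixed} have degree one in $\mu$ and degree two in $\alpha$, so we may assume that $[\mu]=[\alpha]=1$. Set $\omega:=\mu+\alpha$ and $a_Q:=b_\omega(Q)\theta_\omega(Q)^2$. By~\eqref{eq::norm}, every restriction of $\omega$ has norm at most two.

Fix one of the lattices and a cube $Q_0$ in it. For $Q\subset Q_0$, the number $a_Q$ depends only on $\omega|_{Q_0}$. Hence~\eqref{eq::upper} gives
\begin{align*}
\sum_{Q\subset Q_0}a_Q\le\LE(\omega|_{Q_0})\lesssim\omega(Q_0).
\end{align*}
The function $f:=\ud\alpha/\ud\omega$ takes values in $[0,1]$, and its $\omega$-average over $Q$ is $\theta_\alpha(Q)/\theta_\omega(Q)$. Therefore,
\begin{align*}
\sum_Qb_\mu(Q)\theta_\alpha(Q)^2
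&\le\sum_Qb_\omega(Q)\theta_\alpha(Q)^2&&\text{[since $\mu\le\omega$]}\\
&\lesssim\int f^2\,\ud\omega\le\|\alpha\|.&&\text{[by~\eqref{eq::carleson}]}
\end{align*}
Summing over the lattices finishes the proof.\qed

\subsection{Rearranging Mass --- Proof of Proposition~\ref{prop::transfer}}

Write $\mu:=\sum_j\mu_j$, $\sigma:=\sum_j\sigma_j$, $N:=[\mu]$, and $S:=[\sigma]$. We may assume that $\mu\ne0$ and $S<\infty$. Note that $N\le|I|<\infty$ by~\eqref{eq::norm}.

Given a ball $B=B(x,r)$, call an index $j$ with $K_j\cap B\ne\emptyset$ \emph{large} if $d_j\ge r$, and \emph{small} otherwise. There are at most $A$ large indices. For a small index, $\sigma_j$ is supported in $B':=B(x,(2+\rho)r)$. It follows that $\mu(B)\le Ar^n+\sigma(B')$, so
\begin{align}\label{eq::growth}
G(\mu)\lesssim A+S.
\end{align}

Next, fix a Borel set $F$ with $\mu(F)>0$, and define
\begin{align*}
\tilde\mu_j:=\mu_j|_F,\qquad\tilde\sigma_j:=\frac{\|\tilde\mu_j\|}{\|\sigma_j\|}\,\sigma_j,\qquad\tilde\mu:=\sum_j\tilde\mu_j=\mu|_F,\qquad\tilde\sigma:=\sum_j\tilde\sigma_j,
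\end{align*}
with $\tilde\sigma_j:=0$ if $\sigma_j=0$. Then $[\tilde\mu_j]\le1$, $[\tilde\mu]\le N$, $[\tilde\sigma]\le S$, and $\|\tilde\sigma\|=\mu(F)$.

For $Q\in\LD$, let $B$ be its circumscribed ball, and choose $Q^*\in\LD$ with $Q^*\supset B'$ and $\ell(Q^*)\lesssim\ell(Q)$. Since $Q\subset Q^*$ and their sizes are comparable, the map $Q\mapsto Q^*$ is boundedly many-to-one and $b_{\tilde\mu}(Q)\lesssim b_{\tilde\mu}(Q^*)$. Separating large and small indices gives
\[
\tilde\mu(Q)\le\sum_{j\text{ large}}\tilde\mu_j(Q)+\tilde\sigma(Q^*).
\]
By the Cauchy--Schwarz inequality,
\begin{align*}
\theta_{\tilde\mu}(Q)^2\lesssim A\sum_{j\in I}\theta_{\tilde\mu_j}(Q)^2+\theta_{\tilde\sigma}(Q^*)^2.
\end{align*}
Multiplying by $b_{\tilde\mu}(Q)$ and summing over $Q$, we obtain
\begin{align*}
\LE(\tilde\mu)
&\lesssim A\sum_{j\in I}\sum_{Q\in\LD}b_{\tilde\mu}(Q)\theta_{\tilde\mu_j}(Q)^2+\sum_{Q\in\LD}b_{\tilde\mu}(Q)\theta_{\tilde\sigma}(Q)^2\\
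&\lesssim AN\sum_{j\in I}\|\tilde\mu_j\|+NS\,\|\tilde\sigma\|&&\text{[by~\eqref{eq::mixed}]}\\
&=N(A+S)\,\mu(F).
\end{align*}
As $F$ was arbitrary, \eqref{eq::lower} and~\eqref{eq::growth} yield $N^2\lesssim(A+S)^2+N(A+S)$. Because $N$ is finite, this implies $N\lesssim A+S$.\qed

\section{Almost Additivity}\label{sec::additivity}

To apply Proposition~\ref{prop::transfer}, we need model measures $\sigma_j$ with suitable masses. We build them first from the constant $M$, and then from the packing constant $P$.

\subsection{Model Measures}

\begin{lemma}\label{lem::model}
Let $0\le w_j\le\Gamma(K_j)$ for $j\in I$. Then there exist measures $\sigma_j$ supported in $K_j$ such that
\begin{align*}
\|\sigma_j\|\le w_j,\qquad\sum_j\|\sigma_j\|\ge\frac12\sum_jw_j,\qquad\Big[\sum_j\sigma_j\Big]\le3M.
\end{align*}
\end{lemma}
\begin{proof}
For $t\in(0,1)$, let $J_t:=\{j\colon w_j>t\,\Gamma(K_j)\}$. By the definitions of $M$ and $\Gamma$, there is a measure $\tau_t$ on $\bigcup_{j\in J_t}K_j$ with
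\[
[\tau_t]\le1\qquad\text{and}\qquad\|\tau_t\|\ge\frac1{2M}\sum_{j\in J_t}\Gamma(K_j).
\]
Split it as $\tau_t=\sum_{j\in J_t}\tau_{t,j}$ with $\tau_{t,j}$ supported in $K_j$, and set $\tau_{t,j}:=0$ for $j\notin J_t$. Lemma~\ref{lem::dual} gives $\|\tau_{t,j}\|\le\Gamma(K_j)$.

We make these choices depend only on the set $J_t$, so that $\tau_j:=\int_0^1\tau_{t,j}\,\ud t$ is a finite convex combination. Since $\int_0^1\mathbf{1}\{j\in J_t\}\,\Gamma(K_j)\,\ud t=w_j$, we have
\begin{align*}
\|\tau_j\|\le w_j,\qquad\sum_j\|\tau_j\|\ge\frac1{2M}\sum_jw_j,\qquad\Big[\sum_j\tau_j\Big]\le1.
\end{align*}

Now replace $w_j$ by $w_j-\|\tau_j\|$ and repeat, for $\lceil2M\rceil\le3M$ rounds in total. The remaining weights add up to at most $(1-\frac1{2M})^{2M}\sum_jw_j\le\frac12\sum_jw_j$. Let $\sigma_j$ be the sum of the measures $\tau_j$ over all rounds. The norm bound follows from~\eqref{eq::norm}.
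\end{proof}

The next lemma is the usual greedy passage from a Carleson family to a sparse one (cf.~\cite{LN19}).

\begin{lemma}\label{lem::sparse}
In the setting of the last item of Corollary~\ref{cor::main}, there exist measures $\sigma_j$, supported within distance $(1+\rho)d_j$ of $K_j$, such that $\|\sigma_j\|=d_j^n$ and $[\sum_j\sigma_j]\lesssim P$.
\end{lemma}
\begin{proof}
Write $H:=\mathcal{H}^n|_\Sigma$ and order the sets so that $d_1\le d_2\le\cdots$. Choose $x_j\in\Sigma$ with $\dist(x_j,K_j)\le\rho d_j$, and set $\Delta_j:=\Sigma\cap B(x_j,d_j)$. Ahlfors regularity and the bound $d_j\le\rho\diam\Sigma$ give $H(\Delta_j)\ge c_1d_j^n$ for a constant $c_1>0$. Note also that $P\ge1$. Set $L:=c_1^{-1}((3+\rho)^n+1)P$.

We construct $\sigma_j$ on $\Delta_j$ inductively, keeping $\sum_{i\le j}\sigma_i\le LH$. If $i<j$ and $\Delta_i$ meets $\Delta_j$, then $K_i\subset B(x_j,(3+\rho)d_j)$. Consequently,
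\begin{align*}
\Big(LH-\sum_{i<j}\sigma_i\Big)(\Delta_j)\ge Lc_1d_j^n-P(3+\rho)^nd_j^n\ge d_j^n.
\end{align*}
We may thus take for $\sigma_j$ the multiple of $(LH-\sum_{i<j}\sigma_i)|_{\Delta_j}$ with mass $d_j^n$. Finally, $\sum_j\sigma_j\le LH$ and~\eqref{eq::weak} give $[\sum_j\sigma_j]\lesssim L\lesssim P$.
\end{proof}

\subsection{The Best Constant --- Proof of Theorem~\ref{thm::main}}

Let $E_j\subset K_j$ be compact. Apply Lemma~\ref{lem::model} with $w_j:=\Gamma(E_j)$. Since $\|\sigma_j\|\le\Gamma(E_j)$, there are measures $\mu_j$ on $E_j$ with $[\mu_j]\le1$ and $\|\mu_j\|=\frac12\|\sigma_j\|$. Proposition~\ref{prop::transfer} shows that $\mu:=\sum_j\mu_j$ satisfies $[\mu]\lesssim A+M$. By Lemma~\ref{lem::dual},
\begin{align*}
\sum_j\Gamma(E_j)\le4\|\mu\|\le4[\mu]\,\Gamma\Big(\bigcup_jE_j\Big)\lesssim(A+M)\,\Gamma\Big(\bigcup_jE_j\Big).
\end{align*}
This proves that $\Lambda\lesssim A+M$.

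Suppose now that the sets are $\eta$-thick. Choose a ball $B(x,r)$ that meets $A$ sets of diameter at least $r$. For each of them, $B(x,2r)$ contains a ball of radius $r$ centered in $K_j$, so $\Gamma(K_j\cap B(x,2r))\ge\eta r^n$. Testing with this subfamily and this ball gives $A\eta r^n\le T(2r)^n$. Together with $M\le T\le\Lambda$, this proves~\eqref{eq::main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor::main}]
\emph{Independence.} By~\eqref{eq::weak}, we have $[\mu_j]\lesssim1$. For compact $E$, the sum $\mu=\sum_j\mu_j$ satisfies
\[
\mu(E)\lesssim\sum_j\Gamma(E\cap K_j)\le\Lambda\,\Gamma(E).
\]
Thus $[\mu]\lesssim\Lambda\lesssim A+M$ by Lemma~\ref{lem::dual}. Conversely, suppose that all such sums have $[\mu]\le N$. Given $E_j\subset K_j$, choose $\mu_j$ on $E_j$ satisfying the hypotheses, with $\|\mu_j\|\gtrsim\Gamma(E_j)$. Then $\sum_j\Gamma(E_j)\lesssim\|\mu\|\le N\Gamma(\bigcup_jE_j)$. Hence $N\gtrsim\Lambda$, and~\eqref{eq::main} gives the sharpness.

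\emph{Comparison.} Take $\sigma$ on $\bigcup_jF_j$ with $[\sigma]\le1$ and $\|\sigma\|\ge\frac12\Gamma(\bigcup_jF_j)$. Split it into measures $\sigma_j$ on $F_j$. Then $\|\sigma_j\|\le\Gamma(F_j)\lesssim\Gamma(E_j)$. Hence there are $\mu_j$ on $E_j$ with $[\mu_j]\le1$ and $\|\mu_j\|=c\|\sigma_j\|$, where $c=c(n)\in(0,1]$. Proposition~\ref{prop::transfer} gives $[\sum_j\mu_j]\lesssim A$, so $\|\sigma\|\lesssim A\,\Gamma(\bigcup_jE_j)$.

\emph{Geometric criterion.} Given $E_j\subset K_j$, take $\mu_j$ on $E_j$ with $[\mu_j]\le1$ and $\|\mu_j\|\ge\frac12\Gamma(E_j)$. The growth condition gives $\|\mu_j\|\le d_j^n$. By Lemma~\ref{lem::sparse} and Proposition~\ref{prop::transfer}, we have $[\sum_j\mu_j]\lesssim A+P$, and so $\Lambda\lesssim A+P$. For thick sets, we already know that $\Lambda\gtrsim A$. Also,
\[
\eta\sum_{K_j\subset B(x,r)}d_j^n\le\sum_{K_j\subset B(x,r)}\Gamma(K_j)\le\Lambda r^n,
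\]
which shows that $\Lambda\ge\eta P$.
\end{proof}

\section{Failure of Testing for General Compact Sets}\label{sec::counter}

In this section $n=1$. We construct sets whose capacities in every square of a Cantor construction decrease geometrically with the index. In each subfamily, one set then dominates, and this hides from the test a collection of subsets that is far from additive.

\subsection{The Construction}

Starting from the closed unit square, replace each square by its four corner squares of one quarter of the side length, called its \emph{children}. We call all the resulting squares \emph{Cantor squares}, and $C_k$ is the union of those of generation $k$. We use two known facts: $\gamma(C_k)\lesssim k^{-1/2}$ for $k\ge1$~\cite{MTV03}, and $\gamma$ equals one quarter of the length for compact subsets of a line~\cite{Pom60}.

\begin{lemma}\label{lem::segments}
Let $Q$ be a Cantor square, let $k\ge0$, and let $\delta\in(0,1]$ satisfy $k\delta^2\le1$. In each descendant $Q'$ of $Q$ that is $k$ generations below it, choose a segment of length $\delta\ell(Q')$. Then the union $E$ of these segments satisfies $\Gamma(E)\asymp\delta\ell(Q)$.
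\end{lemma}
\begin{proof}
By scaling, assume that $\ell(Q)=1$. The upper bound follows from subadditivity.

For the lower bound, let $\sigma$ be the multiple of area measure on $C_k$ with mass $\delta$. Then $G(\sigma)\lesssim\delta$, and every $U\in\LD$ satisfies
\[
\theta_\sigma(U)\lesssim\delta\min\{1,\,4^k\ell(U),\,\ell(U)^{-1}\}.
\]
Since $b_{\sigma|_F}(U)\lesssim\sigma(F\cap U)$, summing over the scales gives $\LE(\sigma|_F)\lesssim(k+1)\delta^2\sigma(F)$ for every Borel set $F$. Thus $[\sigma]\lesssim1$ by~\eqref{eq::lower}.

Length measure on a segment has bounded norm, and the squares $Q'$ have bounded multiplicity. By Proposition~\ref{prop::transfer}, length measure on $E$ has bounded norm as well. Its mass is $\delta$, which gives the lower bound.
\end{proof}

Fix $m\ge1$. For a Cantor square $Q$ with center $z_Q$, let $Z(Q)$ be the closed concentric square of side $\ell(Q)/2$. It meets the children of $Q$ only at its corners. For $1\le j\le m$, define the horizontal segments
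\begin{align*}
I_j(Q):=z_Q+\ell(Q)\,\big[2\cdot2^{-j-3},\,3\cdot2^{-j-3}\big]\subset Z(Q).
\end{align*}
For fixed $Q$, they are collinear and pairwise disjoint. Let $K_j$ be the union of the segments $I_j(Q)$ over all Cantor squares $Q$ whose generation lies in $\{0,4^j,2\cdot4^j,\ldots,4^m\}$. The sets $K_1,\ldots,K_m$ are pairwise disjoint. From now on, we only consider Cantor squares of generation at most $4^m$.

\begin{lemma}\label{lem::density}
For every such Cantor square $Q$ and every $j$, we have $\Gamma(K_j\cap Q)\asymp2^{-j}\ell(Q)$.
\end{lemma}
\begin{proof}
Let $k$ be the generation of $Q$, and let $k'$ be the least multiple of $4^j$ with $k'\ge k$. Then $k'\le4^m$ and $k'-k<4^j$. By Lemma~\ref{lem::segments}, the segments of $K_j\cap Q$ of generation $k'$ have union of capacity $\asymp2^{-j}\ell(Q)$.

The rest of $K_j\cap Q$ lies in the descendants of $Q$ of generation $k'+4^j$, and hence in a copy of $C_{4^j}$ scaled by $\ell(Q)$. Its capacity is therefore $\lesssim2^{-j}\ell(Q)$. Subadditivity finishes the proof.
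\end{proof}

\subsection{Testing on Discs --- Proof of Theorem~\ref{thm::counter}}

We first show that $\Lambda\gtrsim m$. In each square $Q$ of generation $4^m$, choose a subsegment of $I_j(Q)$ of length $2^{-m-3}\ell(Q)$. Let $E_j\subset K_j$ be the union of these subsegments. Lemma~\ref{lem::segments} gives $\Gamma(E_j)\asymp2^{-m}$ for every $j$. On the other hand, $\bigcup_jE_j\subset C_{4^m}$ has capacity $\lesssim2^{-m}$. Thus $\Lambda\gtrsim m$.

It remains to show that $T\lesssim1$. Fix a non-empty $J\subset\{1,\ldots,m\}$ and a disc $B$ of radius $r_0$, and write $K_J:=\bigcup_{j\in J}K_j$. Let $\mathcal{A}$ be the collection of Cantor squares that meet $B$ but are not contained in it. Each of them meets the circle $\partial B$. Let $\mathcal{X}$ consist of
\begin{itemize}
\item the maximal Cantor squares contained in $B$, and
\item the squares $Z(Q)$ that meet $B$, with $Q\in\mathcal{A}$.
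\end{itemize}
The members of $\mathcal{X}$ have disjoint interiors and cover $K_J\cap B$. For each $X\in\mathcal{X}$, we have
\begin{align}\label{eq::local}
\sum_{j\in J}\Gamma(K_j\cap B\cap X)\lesssim\Gamma(K_J\cap B\cap X).
\end{align}
If $X$ is a Cantor square, this follows from Lemma~\ref{lem::density}, as the smallest index in $J$ dominates the sum. If $X=Z(Q)$, the sets on the left are disjoint subsets of one line, on which $\gamma$ is additive.

We claim that $\Lambda(\mathcal{X})\lesssim1$, where $\Lambda(\mathcal{X})$ denotes the additivity constant of the family $\mathcal{X}$. Granting this, we obtain
\begin{align*}
\sum_{j\in J}\Gamma(K_j\cap B)&\le\sum_{X\in\mathcal{X}}\sum_{j\in J}\Gamma(K_j\cap B\cap X)&&\text{[by Lemma~\ref{lem::dual}]}\\
&\lesssim\sum_{X\in\mathcal{X}}\Gamma(K_J\cap B\cap X)&&\text{[by~\eqref{eq::local}]}\\
&\lesssim\Gamma(K_J\cap B),&&\text{[by the claim]}
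\end{align*}
which is the desired bound on $T$.

To prove the claim, we may assume that the unit square is not contained in $B$, since otherwise $\mathcal{X}$ has a single member. The family $\mathcal{X}$ has bounded multiplicity, so only boundedly many of its members have diameter larger than $r_0$. Removing one member from a family lowers $\Lambda$ by at most one, so we may discard these.

Each remaining $X$ lies in a square $Q_X\in\mathcal{A}$ of comparable size: its parent if $X$ is a Cantor square, and $Q$ if $X=Z(Q)$. The map $X\mapsto Q_X$ is at most five-to-one. In particular, the geometric criterion of Corollary~\ref{cor::main} applies with $\Sigma=\partial B$ and an absolute $\rho$. It only remains to bound the packing constant $P$.

Let $Q$ be a Cantor square with $\ell(Q)<r_0/2$ that meets $\partial B$. Comparing the circle with a tangent line, we see that $\partial B\cap Q$ lies in a strip of width $\ell(Q)^2/r_0<\ell(Q)/2$. Any convex set that meets all four children of $Q$ contains $Z(Q)$, and so has width at least $\ell(Q)/2$. Hence $\partial B$ meets at most three children of $Q$. Iterating, we get
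\begin{align*}
\sum_{Q'\in\mathcal{A},\ Q'\subset Q}\ell(Q')\le\ell(Q)\sum_{i\ge0}(3/4)^i=4\ell(Q).
\end{align*}
The same bound, with a larger constant, holds whenever $\ell(Q)\lesssim r_0$, because only boundedly many generations are added.

Finally, consider the remaining members $X$ that lie in a disc of radius $r$. Their squares $Q_X$ have side $\lesssim r_0$ and lie in a disc of radius $\lesssim r$. The maximal ones among these squares are disjoint Cantor squares. Their total side length is $\lesssim r$, since the natural measure on the Cantor set gives mass $\ell(Q)$ to each Cantor square $Q$ and has linear growth. Summing the preceding bound over them gives $P\lesssim1$. This proves the claim and completes the proof of Theorem~\ref{thm::counter}.\qed

\end{document}
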